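# Feshbach molecule formation at any sweep rate in a degenerate Bose–Fermi mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the efficiency of magnetoassociation in a Bose–Fermi mixture from the many-body two-channel Hamiltonian, with both species mobile and with no kinetic, mean-field or equilibrium assumption about the sweep. For dilute bosons, we prove that the whole conversion curve approaches the parameter-free law $f=1-e^{-\Gamma/|\dot B|}$ as the fermions become degenerate. At a given sweep rate the error is $O((T/T_F)^2)$, even for a broad resonance of zero range. For a resonance of finite range, the unconverted fraction in the saturated regime is exponentially small in $T_F/T$. Both results follow from continuing the sweep to complex time. At arbitrary boson density and temperature, we also obtain the exact term of order $1/\dot B^2$, which isolates the effect of the molecules' Fermi statistics.

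---

Gases of fermionic polar molecules are assembled from Feshbach molecules [1,2], so their size is limited by the fraction $f$ of minority atoms that a magnetic sweep converts. Cumby *et al.* [3] measured this fraction in $^{40}$K–$^{87}$Rb and fitted it to

$$f=f_0\left(1-e^{-s/f_0}\right),\qquad s=\Gamma/|\dot B|. \tag{1}$$

They confirmed the parameter-free prediction for $\Gamma$ [4], which is the first-order term in $s$. The saturated efficiency $f_0$ reached 45%. In the degenerate regime it fell below the phase-space sampling model of Ref. [5], and they asked whether heating or the fermionic nature of the molecules was responsible. Density matching has since given about 80% in NaK [2].

Theories that go beyond first order have needed further assumptions. Some suppose chemical equilibrium down to threshold [6–8]. Others use a mean field [9], keep a single bosonic mode [10,11], or solve the two-body problem [12]. For the full multimode Hamiltonian, the second-order term is known for two fermionic species at $T=0$ [13]. An exact formula at every sweep rate is known for a two-level system coupled to a bath, again at $T=0$ [14]. We know of no controlled result for slow sweeps of mobile atoms at nonzero temperature and strong coupling.

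Here we give such a result for dilute bosons. With $\theta=T/T_F\le 1/2$, we prove that

$$0\le 1-e^{-s}-f\le C\,(1+k_FR^*)^2\,s^2(1+s)^3\,\theta^2, \tag{2}$$

$$1-f\le C'\exp\!\left[-\frac{\delta}{\theta+1/s}\right]. \tag{3}$$

The length $R^*$ measures the width of the resonance and vanishes in the broad limit. The constant $C$ depends only on the mass ratio. The constants $C'$ and $\delta>0$ also depend on the width and range of the resonance, but not on the temperature or sweep rate. Together these bounds fix the whole curve as $\theta\to0$, with $f_0=1$.

Section I defines the model. Section II maps the thermal sweep onto a reversed sweep with molecular loss. Section III proves Eq. (2) and derives the second-order term at arbitrary density, and Sec. IV proves Eq. (3).

## I. Model of the Bose–Fermi mixture

We set $\hbar=k_B=1$. Bosons $b_{\bf q}$, fermions $c_{\bf k}$ and closed-channel molecules $d_{\bf k+q}$ have masses $m_B$, $m_F$ and $M=m_B+m_F$, and $\mu=m_Bm_F/M$. In a box of volume $\mathcal V$,

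$$H(t)=K+\nu N_d+V+V^\dagger,\qquad \nu=-\beta t,\qquad V=\frac{g}{\sqrt{\mathcal V}}\sum_{\bf k,q}d^\dagger_{\bf k+q}c_{\bf k}b_{\bf q}. \tag{4}$$

Fermion momenta are restricted to $|{\bf k}|\le\Lambda$, where $\Lambda\ge2k_F$ is the inverse range. The operator $K$ contains the kinetic energies and a molecular energy shift

$$\nu_c=\frac{g^2}{\mathcal V}\sum_{\bf k}\frac{2\mu}{k^2+k_F^2},$$

which only fixes the origin of time. Background scattering and decay to deeply bound states are omitted.

In terms of the resonance parameters and the differential magnetic moment $\delta\mu$, we have $g^2=2\pi|a_{bg}\Delta\,\delta\mu|/\mu$, $\beta=|\delta\mu\,\dot B|$ and $R^*=\pi/\mu^2g^2$. For fermion density $n_F$,

$$u=\frac{2\pi g^2}{\beta}=\frac{4\pi^2}{\mu}\left|\frac{a_{bg}\Delta}{\dot B}\right|,\qquad s=un_F. \tag{5}$$

This is the quantity $s$ of Eq. (1).

The dilute limit is described by one boson. Then $N_d$ is 0 or 1, and $P_0=1-N_d$ projects onto the atomic sector, where $K$ is denoted by $H_0$. Each block of fixed total momentum and total fermion number is finite dimensional, and $H$ is a real matrix in it for real $t$.

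We absorb the fermion chemical potential $\mu_F$ into $K$. It lies between $E_F/2$ and $2E_F$. The initial state is $\rho=e^{-H_0/T}/Z_0$, with eigenvalues $\rho_a$. The sweep runs from $t=-X$ to $t=X$, and $f$ is the final value of $\langle N_d\rangle$.

We first let $X\to\infty$ and then $\mathcal V\to\infty$. Our bounds hold for every limit point. To remove accidental degeneracies of the box, we average over twisted boundary conditions for the fermions.

## II. Thermal magnetoassociation as a loss problem

The propagator $U(t_2,t_1)$ is analytic in both times. For $y_1,y_2>0$, within each block,

$$U(X+iy_2,-X+iy_1)=e^{y_2H_0}P_0\,U(X,-X)\,P_0e^{-y_1H_0}+O(1/X). \tag{6}$$

To see this, descend vertically to $-X$, follow the real axis, and ascend vertically from $X$. On both vertical segments the norm stays bounded, and the molecular component is damped at a rate $\beta X-O(1)$. At distance $l$ along a segment, that component is therefore $O(e^{-\beta Xl})+O(1/X)$. Its integrated effect on the atomic component is $O(1/X)$, which gives Eq. (6).

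Write $U_y=U(X+iy,-X+iy)$. On this horizontal line $H$ acquires the term $-i\beta yN_d$, so $\|U_y\|\le1$. Between eigenstates of $H_0$,

$$\langle a'|U_y|a\rangle=e^{y(E_{a'}-E_a)}\langle a'|U_0|a\rangle+o(1). \tag{7}$$

For $y=1/2T$, Eq. (7) gives $\rho_a|\langle a'|U_0|a\rangle|^2=\rho_{a'}|\langle a'|U_y|a\rangle|^2+o(1)$. Transposing $U_y$ reverses the order of times. Hence

$$1-f=\lim_{X\to\infty}\sum_a\rho_a\|\psi_a(X)\|^2, \tag{8}$$

where $\psi_a(-X)=|a\rangle$ and

$$i\dot\psi_a=(K+zN_d+V+V^\dagger)\psi_a,\qquad z=\beta(t-iy). \tag{9}$$

Thus the unconverted fraction is exactly the survival probability in an *upward* sweep during which molecules decay at the rate $\gamma=2\beta y=\beta/T$. This second sweep misses the pole of the scattering length $a_s=-\mu g^2/2\pi z$. Indeed, $k_F|a_s|\le(3\mu/2m_F)s\theta$ throughout. A cold gas is weakly coupled in Eq. (9), although the real sweep passes through unitarity.

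*Error estimate.* Suppose that $\phi$ solves Eq. (9) up to a residual $r_0+r_1$, with $r_0$ atomic and $r_1$ molecular. Suppose also that $\phi(-X)$ equals $|a\rangle$ up to a phase and $o(1)$. After matching that phase,

$$\|\phi(X)-\psi_a(X)\|\le\mathcal E_a+o(1),\qquad \mathcal E_a=\int\|r_0\|dt+\left(\frac1\gamma\int\|r_1\|^2dt\right)^{1/2}. \tag{10}$$

The first term holds because the evolution is a contraction. The error $e$ driven by $r_1$ obeys

$$\partial_t\|e\|^2\le-\gamma\|N_de\|^2+2\|N_de\|\,\|r_1\|\le\|r_1\|^2/\gamma,$$

which gives the second.

*Approximate solution.* Diagonalize the restriction of $V^\dagger V$ to each eigenspace of $H_0$. Then $V^\dagger V|a\rangle=w|a\rangle+|\xi\rangle$, where $|\xi\rangle$ has no component at energy $E_a$. Let $s_a=2\pi w/\beta$ and $G=(i\eta+E_a-H_0)^{-1}$, with a regulator $\eta(t)\ge0$. We take a state of the one-particle–hole form familiar from polaron theory [15],

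$$\phi=e^{-iE_at}\big(A|a\rangle+\alpha V|a\rangle+\alpha G|\xi\rangle\big),\qquad \alpha=-A/z,\qquad i\dot A=w\alpha, \tag{11}$$

with $|A(-\infty)|=1$. Substitution gives, apart from the common phase,

$$r_0=i\big[\partial_t(\alpha G)-\eta\alpha G\big]|\xi\rangle,\qquad r_1=\big[i\dot\alpha-\alpha(K-E_a)\big]V|a\rangle-\alpha VG|\xi\rangle. \tag{12}$$

Since $A\propto(t-iy)^{iw/\beta}$, its squared modulus falls monotonically from 1 to $e^{-s_a}$. With $\tau=|t-iy|$,

$$|\alpha|\le1/\beta\tau,\qquad|\dot\alpha|\le(1+s_a)|\alpha|/\tau. \tag{13}$$

First set $\eta=0$ and let $y\to\infty$ in a fixed block. Then $\mathcal E_a=O(1/y)$. By Eq. (7), matrix elements between states of equal energy do not depend on $y$. The off-diagonal ones therefore vanish as $X\to\infty$, and

$$|\langle a|U_0|a\rangle|^2\to e^{-s_a}. \tag{14}$$

Equation (7) and $\|U_y\|\le1$ also forbid atomic transitions with $E_{a'}>E_a$. These two facts are the known Brundobler–Elser formula and no-go theorem, for which continuation in time is a standard tool [16–18].

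Equation (14) and convexity give $1-f\ge\sum_a\rho_ae^{-s_a}\ge e^{-s}$, which is the first inequality in Eq. (2). At $T=0$ there is no lower state to reach, and $f=1-e^{-s}$ exactly, by the same reasoning as in Ref. [14]. What remains is to control nonzero temperature in the thermodynamic limit.

## III. Dependence on the sweep rate

We now use units $k_F=E_F=1$, so that $T=\theta$ and $g^2=3\pi s\beta$. In this section $C$ denotes constants that depend only on $m_B/m_F$. We choose

$$y=1/2\theta,\qquad\eta=\theta\,(y/\tau)^{1/2}. \tag{15}$$

This choice gives $1/\tau\le2\eta$ and $|\dot\eta|/\eta\le1/2\tau$. It also makes the terms containing $\alpha$ in Eq. (11) vanish as $|t|\to\infty$.

The diagonal amplitude of $\psi_a$ is fixed by Eq. (14), and the rest of $\psi_a$ is bounded by Eq. (10). Consequently,

$$1-e^{-s}-f\le\limsup_{\mathcal V\to\infty}\langle\mathcal E_a^2\rangle, \tag{16}$$

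where the brackets denote the thermal and twist average. States with fermion number $N>2n_F\mathcal V$ have vanishing total weight and contribute at most that weight to the left side. We discard them, so that $s_a\le2s$ and $w\le2g^2n_F$.

Let $|a\rangle$ have boson momentum $\bf q$ and fermion occupations $n_{\bf k}$. The vector $|\xi\rangle$ is a sum of collisions $({\bf k,q})\to({\bf k',q'})$, each with amplitude $g^2/\mathcal V$. The energy transfer is $\omega=(p'^2-p^2)/2\mu$, where $\bf p$ and $\bf p'$ are the relative momenta. For almost every twist, no $\omega$ vanishes. We write $G_{\bf kk'}=(i\eta-\omega)^{-1}$.

*Collision phase space.* Set $\kappa=C_0(1+k+q)$, with $C_0\ge1$ fixed below. We claim that

$$\mathcal J\equiv\lim_{\mathcal V\to\infty}\Big\langle\frac1{\mathcal V^2}\sum_{\bf k,k'}\kappa^3n_{\bf k}(1-n_{\bf k'})|G_{\bf kk'}|^2\Big\rangle\le C\Big(1+\frac{\theta^2}{\eta}\Big). \tag{17}$$

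Write $\mathcal J=\int J(\omega)\,d\omega/(\omega^2+\eta^2)$. The density of final states is at most $Cp'$, so $J\le C(1+|\omega|^{1/2})$.

For $|\omega|\le1$ we need more. Fermions with $k>2$ have mean occupation $\bar n_{\bf k}\le e^{-k^2/2\theta}$ and contribute at most $C\theta^2$ to $J$. For the others, $\kappa\le C(1+q)$, and we use

$$\int\!\frac{d^3k}{(2\pi)^3}\,\bar n_{\bf k}(1-\bar n_{\bf k+Q})\,\delta(x-\epsilon_{\bf k+Q}+\epsilon_{\bf k})\le\frac{m_F^2}{4\pi^2Q}\,h(x),\qquad h(x)=\frac{x}{1-e^{-x/T}}. \tag{18}$$

This follows by doing the angular integral and extending the remaining energy integral to the whole real line.

Here $Q=|{\bf q-q'}|$ and $x=\omega+\varepsilon_q-\varepsilon_{q'}$, with $\varepsilon_q=q^2/2m_B$. The angular average of $1/Q$ is $1/\max(q,q')\le1/q'$. The $\bf q'$ integral is therefore at most

$$C\int_0^\infty h(\omega+\varepsilon_q-\varepsilon')\,d\varepsilon'\le C(\theta+|\omega|+\varepsilon_q)^2.$$

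Averaging over $\bf q$ gives $J\le C(\theta^2+\omega^2)$, which proves Eq. (17).

*Atomic residual.* Equations (12), (13) and (15) give $\|r_0\|\le C(1+s)\eta|\alpha|\,\|G\xi\|$. Since $\langle\|G\xi\|^2\rangle\le g^4\mathcal J$ in the limit, Minkowski's inequality yields

$$\Big\langle\Big(\int\|r_0\|dt\Big)^2\Big\rangle^{1/2}\le Cs(1+s)\int\frac{\eta}{\tau}\Big(1+\frac{\theta^2}{\eta}\Big)^{1/2}dt\le Cs(1+s)\theta. \tag{19}$$

*Molecular residual.* In $VG|\xi\rangle$, the operator $V$ removes either the scattered fermion $\bf k'$ or a different fermion $\bf l$. The second part has squared norm

$$\frac{g^6}{\mathcal V^3}\sum_{\bf k'}\sum_{\{\bf k,l\}}|G_{\bf kk'}-G_{\bf lk'}|^2\le w\,\|G\xi\|^2, \tag{20}$$

with $\bf k'$ empty and $\bf k,l$ occupied. Here we used $\sum_{i<j}|x_i-x_j|^2\le N\sum_i|x_i|^2$.

The first part combines with the other terms of $r_1$. For each occupied $\bf k$, the resulting amplitude is

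$$\frac{g}{\sqrt{\mathcal V}}\Big[i\dot\alpha+\alpha\frac{p^2}{2\mu}-\alpha g^2\sigma_{\bf k}\Big],\qquad\sigma_{\bf k}=\frac1{\mathcal V}\sum_{\bf k'}\Big[(1-n_{\bf k'})G_{\bf kk'}+\frac{2\mu}{k'^2+1}\Big]. \tag{21}$$

We split this sum at $k'=\kappa$. For $k'\le\kappa$, the second term contributes at most $C\kappa$, and the first is bounded by the Cauchy–Schwarz inequality. For $k'>\kappa$, we choose $C_0$ so large that $\omega\ge k'^2/4\mu$. Then

$$G_{\bf kk'}+\frac{2\mu}{k'^2+1}=-\frac{4\mu^2\,{\bf k'\cdot(k+q)}}{m_Bk'^4}+O(\kappa^2/k'^4).$$

The leading term is odd in $\bf k'$ and integrates to zero over the shell $\kappa<k'\le\Lambda$. The remainder contributes at most $C\kappa$, and the occupied modes at most $C$. As $\mathcal V\to\infty$, we therefore have, uniformly in $\Lambda$,

$$|\sigma_{\bf k}|^2\le C\kappa^2+\frac{C\kappa^3}{\mathcal V}\sum_{\bf k'}(1-n_{\bf k'})|G_{\bf kk'}|^2. \tag{22}$$

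Equations (13), (17) and (20)–(22) give

$$\langle\|r_1\|^2\rangle\le\frac{Cg^2}{\beta^2\tau^2}\Big[(1+s)^2+g^4\Big(1+\frac{\theta^2}{\eta}\Big)\Big].$$

Integrating with $\gamma=\beta/\theta$, we find

$$\frac1\gamma\int\langle\|r_1\|^2\rangle dt\le C\theta^2\Big[\frac{s(1+s)^2}{\beta^2}+s^3\Big]. \tag{23}$$

We have taken $\mathcal V\to\infty$ inside the time integrals, which is justified as follows. At finite volume, the twist average makes $\bf k$ continuous. The density of $\omega$ is then at most $C\mathcal V^{-1}\sum_{0<Q\le2\Lambda}\Lambda^2/Q$, which is bounded independently of $\mathcal V$. So is $\|V\|$. Hence $\langle\|r_0\|^2\rangle^{1/2}$ and $\langle\|r_1\|^2\rangle$ have volume-independent majorants proportional to $\tau^{-5/4}$ and $\tau^{-3/2}$, and both are integrable.

Since $1/\beta=3\mu^2R^*s$, Eqs. (16), (19) and (23) prove Eq. (2). The bound survives the limits $\Lambda\to\infty$ and $R^*\to0$, for any fixed mass ratio.

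*Arbitrary boson density.* We next calculate the second-order term without assuming dilute bosons. Start from a Fock state with $N_B$ bosons, in finitely many modes with occupations $m_{\bf q}$, and $N_F$ fermions. If $W_j$ is the probability of ending with $j$ molecules, then

$$N_{\rm mol}=1-W_0+W_2+O(g^6).$$

Equation (14) still holds, with $s_a=uN_BN_F/\mathcal V$. The only new residual is $-\alpha V^2|a\rangle$, and it lies in a damped sector.

For the second-order amplitude from $|a\rangle$ to a different atomic state $|a'\rangle$, let $t_{21}>0$ be the interval between association and dissociation. Integrating over the mean time gives $2\pi\delta(E_{a'}-E_a+\beta t_{21})$. The intermediate state is unique, so the remaining phase drops out of the probability. Thus

$$W_0=e^{-s_a}+\frac{u^2}{\mathcal V^2}{\sum}'\,\Theta(p-p')\,n_{\bf k}m_{\bf q}(1-n_{\bf k'})(1+m_{\bf q'})+O(g^6), \tag{24}$$

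where $\Theta$ is the step function and the prime means ${\bf k\ne k'}$ and ${\bf k+q=k'+q'}$.

The association operators at different times commute. The leading two-molecule amplitude is therefore $\tfrac12\mathcal A^2|a\rangle$, where $\mathcal A$ is the sum of the operators $d^\dagger_{\bf k+q}c_{\bf k}b_{\bf q}$ with coefficients of modulus $\sqrt{u/\mathcal V}$. Different unordered choices $\{({\bf k,q}),({\bf k',q'})\}$ give orthogonal states, and two molecules cannot share a momentum. Hence

$$W_2=\frac{u^2}{2\mathcal V^2}\Big[N_F(N_F-1)N_B(N_B-1)-{\sum}'n_{\bf k}n_{\bf k'}m_{\bf q}m_{\bf q'}\Big]+O(g^6). \tag{25}$$

By symmetry, the last sum equals twice its part with $p>p'$. Averaging over the ideal gases and taking the thermodynamic limit of each coefficient, we obtain

$$n_{\rm mol}=un_Bn_F-u^2\Big[\tfrac12n_Bn_F(n_B+n_F)+I\Big]+O(u^3), \tag{26}$$

$$I=\int\frac{d^3k\,d^3q\,d^3k'}{(2\pi)^9}\,\Theta(p-p')\,\bar n_{\bf k}\bar m_{\bf q}\,(1-\bar n_{\bf k'}+\bar m_{\bf q'}). \tag{27}$$

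This has no free parameter and depends on the resonance only through $u$.

The last factor in Eq. (27) is the sum of $(1-\bar n_{\bf k'})(1+\bar m_{\bf q'})$ and $\bar n_{\bf k'}\bar m_{\bf q'}$. The first describes redissociation. The second is Pauli exclusion between molecules, and its contribution to $f$ vanishes with the boson density. Both lower the yield.

As a check, the same calculation for two fermionic species replaces this factor by $1-\bar n_{\bf k'}-\bar n_{\bf q'}$. At $T=0$ and equal densities $n$,

$$I=-\frac32n^3\int_0^2x^2\Big(1-\frac{3x}4+\frac{x^3}{16}\Big)^2dx=-\frac{17}{105}n^3.$$

This reproduces the result $f=s-\tfrac{88}{105}s^2$ of Ref. [13].

For dilute bosons, insert Eq. (18) into Eq. (27) and define $F(x)=\int_{-\infty}^x v\,dv/(1-e^{-v})$. Then

$$\frac{I}{n_B}\le\frac{m_F^2m_BT^3}{8\pi^4}\,\frac{2}{\sqrt\pi}\int_0^\infty\!\!\int_0^\infty e^{-v}\sqrt{\min(v,v')}\,F(v-v')\,dv\,dv'.$$

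Including its factor $2/\sqrt\pi$, the double integral equals $\int_0^\infty[e^{-x}F(x)+F(-x)]dx=\pi^2/3+2\zeta(3)$. Thus $f=s-(\tfrac12+\lambda)s^2+O(s^3)$, with

$$0\le\lambda\le\frac9{16}\Big[\frac{\pi^2}3+2\zeta(3)\Big]\frac{m_B}{m_F}\theta^3\approx3.20\,\frac{m_B}{m_F}\theta^3. \tag{28}$$

The upper bound is asymptotically exact as $\theta\to0$, because Eq. (18) becomes an equality for thermal transfers $Q\sim\sqrt{m_BT}$ and $x\sim T$. For Rb in K at $\theta=0.2$, it gives $\lambda<0.06$.

## IV. Saturated molecule number

Equation (2) loses its force for very slow sweeps. To prove Eq. (3), we bound the survival probability by an equilibrium partition function. Constants may now depend on $g$ and $\Lambda$, but not on $\mathcal V$, $\theta$ or $s$. Equation (3) is trivial for $s<1$, so we may assume that $\beta\le C$.

*Path.* Let $y=1/2\theta$ and $\nu_*=\nu_0+\beta y$, where $\nu_0$ is a large constant. Consider

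$$t(l)=-(y-l)(\cot\vartheta-i),\qquad\vartheta=\beta l/\nu_*,\qquad0<l\le y/2. \tag{29}$$

This path begins at $-\infty+iy$ and ends at a point $t_1$ with imaginary part $y/2$. Along it, $\vartheta\le1/2$ and $\nu=|\nu|e^{-i\vartheta}$, with $|\nu|=\beta(y-l)/\sin\vartheta\ge\nu_*$.

Writing $t'=dt/dl$, differentiation gives

$$\operatorname{Im}t'=-1,\quad\operatorname{Im}(t'\nu)\le-\nu_*,\quad\operatorname{Im}(t'/\nu)=\frac1{\nu_*},\quad|\operatorname{Im}(t'\nu^{-j})|\le\frac{2j}{\nu_*^{\,j}}\quad(j\ge2). \tag{30}$$

The second relation uses $\operatorname{Im}(t'\nu)=\beta\,\partial_l[(y-l)^2\cot\vartheta]$. The last uses $|\sin[(j-1)\vartheta]|\le(j-1)\vartheta$ and $\vartheta\,|\partial_l\ln|\nu||\le2\beta/\nu_*$.

*Effective Hamiltonian.* We apply a Schrieffer–Wolff transformation [19] with complex detuning, $\mathcal S=e^{Y/\nu}$, where $Y=V-V^\dagger$. Both $\mathcal S$ and $\mathcal S^{-1}$ are uniformly bounded on the path. Since $[Y,N_d]=-(V+V^\dagger)$, the transformed Hamiltonian is

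$$\tilde H=K+\nu N_d+\frac{VV^\dagger-V^\dagger V+[Y,K]}{\nu}+\sum_{j\ge2}\frac{O_j}{\nu^j}. \tag{31}$$

Each $O_j$ is Hermitian. It consists of nested commutators with $Y$, together with $i\beta Y$ for $j=2$.

Let $\bf q$ now be the momentum operator of the boson or molecule, and let $D=(1+q^2)^{1/2}$. An operator $\mathcal V^{-1/2}\sum_{\bf k}\varphi({\bf k})c_{\bf k}$ has norm at most $C\sup|\varphi|$. The commutator $[{\bf q},V]$ has this form, and $[K,V]$ is quadratic in $\bf q$ with coefficients of this form. Hence $DYD^{-1}$ and $D^{-1}[Y,K]D^{-1}$ are uniformly bounded, and $\pm O_j\le C^jD^2$.

Moreover, $[Y,K]$ only connects the two sectors, so

$$\frac{[Y,K]}{\nu_*}\le\frac{D^2N_d}{8M}+\frac{CD^2P_0}{\nu_*^2}.$$

The evolution along the path is generated by $-it'\tilde H$. By Eq. (30), for sufficiently large $\nu_0$ its Hermitian part is at most $-H_{\rm eff}$, where

$$H_{\rm eff}=\Big[H_F+\frac{q^2}{4m_B}+\frac{V^\dagger V}{\nu_*}-\frac C{\nu_*^2}\Big]\oplus\Big[H_F+\frac{q^2}{4M}+\frac{\nu_*}2\Big]. \tag{32}$$

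Here $H_F=\sum_{\bf k}(\epsilon_{\bf k}-\mu_F)c^\dagger_{\bf k}c_{\bf k}$. The path has turned the attraction $-V^\dagger V/\nu$ into a repulsion.

*Trace bound.* Let $\tilde U$ be the transformed propagator along the path, started at $l=l_0$, with $l_0\to0$ at the end. Apply the bound on the Hermitian part to the $j$th antisymmetric power of $\tilde U$. The product of its $j$ largest singular values is then at most the corresponding product for $e^{-yH_{\rm eff}/2}$, up to $o(1)$. Weak log-majorization [20] gives, for the Schatten 4-norm,

$$\|\tilde U\|_4^4\le\operatorname{Tr}e^{-H_{\rm eff}/\theta}+o(1).$$

With $X=-\operatorname{Re}t(l_0)$, Eq. (6) gives

$$P_0U_0P_0\,e^{-yH_0}=e^{-yH_0/2}P_0\,U(X+iy/2,t_1)\,\mathcal S(t_1)^{-1}\tilde U\,\mathcal S(t(l_0))+o(1).$$

The horizontal propagator is a contraction. The squared Hilbert–Schmidt norm of the left side, summed over blocks, tends to $Z_0(1-f)$. Hölder's inequality in each block, followed by Cauchy–Schwarz over blocks, yields

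$$1-f\le C\left(\frac{\operatorname{Tr}e^{-H_{\rm eff}/\theta}}{Z_0}\right)^{1/2}. \tag{33}$$

*Evaluation.* The molecular sector contributes at most $CZ_0e^{-\nu_*/2\theta}$ to the trace.

In the atomic sector at fixed total momentum, $V^\dagger V=v^2c_\chi^\dagger c_\chi$. Here $\chi$ is the normalized uniform superposition of the fermion modes, and $v^2\to g^2\Lambda^3/6\pi^2$. The Golden–Thompson inequality [20] separates $q^2/4m_B$ from the other terms. Summing over the total momentum then bounds the atomic contribution by

$$CZ_0\exp\Big[\frac{C}{\nu_*^2\theta}-\frac1\theta\int_0^{v^2/\nu_*}\langle c^\dagger_\chi c_\chi\rangle_x\,dx\Big], \tag{34}$$

where $\langle\cdot\rangle_x$ is the Gibbs average for $H_F+xc^\dagger_\chi c_\chi$.

Let $\Pi$ project onto the energies at most $1/2$ of the one-body operator $\epsilon+x|\chi\rangle\langle\chi|$. Let $\chi_<$ be the normalized part of $\chi$ with $\epsilon_{\bf k}\le1/4$. These spectral ranges are separated by $1/4$, so the Davis–Kahan inequality [20] gives $\|(1-\Pi)\chi_<\|\le4x$. Therefore

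$$\|\Pi\chi\|\ge\langle\chi_<|\chi\rangle-4x,\qquad\langle\chi_<|\chi\rangle\to(2\Lambda)^{-3/2}.$$

Every mode in the range of $\Pi$ has occupation at least $1/2$. For large $\nu_0$, the integrand in Eq. (34) is thus bounded below by a positive constant. The exponent is then at most $-\delta_1/\nu_*\theta$ for some $\delta_1>0$. Since $\nu_*\theta=\nu_0\theta+g^2/6\pi s$, Eq. (33) proves Eq. (3).

For every $s\ge T_F/T$, the efficiency is therefore at least $1-C'e^{-\delta T_F/2T}$. Chemical-equilibrium theory [6–8] also leads to an exponentially small remainder for dilute bosons. Here that behavior follows from the unitary dynamics, at any coupling, without assuming that equilibrium is maintained or that conversion stops at threshold.

Finally, use Eq. (2) for $s\le(4/\delta)\ln(1/\theta)$ and Eq. (3) for larger $s$. For a given resonance of finite range,

$$\sup_{s>0}\left|f-(1-e^{-s})\right|\le C\,\theta^2\ln^5(1/\theta). \tag{35}$$

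## V. Conclusions

For dilute bosons in a homogeneous degenerate Fermi gas, the fitting function of Eq. (1) becomes exact with $f_0=1$, uniformly from the fast-sweep regime to saturation. At arbitrary density and temperature, Eq. (26) extends the parameter-free law of Refs. [3,4] by one order. Within the two-channel model, degeneracy of the fermionic atoms does not by itself impose a ceiling on conversion. Pauli exclusion between molecules lowers the yield at second order, but only at finite boson density.

These results have definite limits. The bounds valid at every sweep rate concern the dilute limit, and we have not evaluated their constants. Equation (28) suggests that the power $\theta^2$ in Eq. (2) can be improved to $\theta^3$, which we have not proved. We also do not calculate the 45% of Ref. [3], which was measured in trapped clouds with number ratios of at most 7. A direct test of the predictions would use a dilute bosonic component in a uniform Fermi gas.
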